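\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pu}{P^{(u_t)}_\nu}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\M}{M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strong solutions to McKean--Vlasov SDEs of porous medium type\\
with unbounded and singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

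\begin{document}
\maketitle

\begin{abstract}
We prove strong existence and pathwise uniqueness, given the time marginals, for degenerate
McKean--Vlasov SDEs whose coefficients depend pointwise on the marginal density. For the porous medium
equation $\partial_tu=\Delta u^m$ on $\rd$, $m>1$, this holds for every initial probability measure if
$(d-2)m<d$. For arbitrary $d$ and $m$ it holds for every initial measure without singular continuous
part. In particular, the diffusion with Barenblatt marginals, started at the point source, is a
functional of its driving Brownian motion in every dimension. For generalised porous medium equations
with a nonlinear drift we treat all bounded initial densities, in all dimensions and without moment
conditions, and all initial densities if the coefficients are power-like at infinity.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 60H10, 35K65, 35Q84.\\
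\textbf{Keywords:} McKean--Vlasov SDE, pathwise uniqueness, porous medium equation, Barenblatt
solution, Aronson--B\'enilan estimate.

\section{Introduction}

Fix $d\ge1$ and $T>0$. This paper concerns the McKean--Vlasov SDE in $\rd$
\begin{equation}\label{MVSDE}\tag{MVSDE}
 \dd X_t=E(X_t)\,b(u_t(X_t))\dd t+\sigma(u_t(X_t))\dd W_t,\qquad
 \mathcal L_{X_0}=\nu,\quad \mathcal L_{X_t}=u_t(x)\dd x\quad(0<t\le T).
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $\mathcal L$ denotes the law. The scalar diffusion
coefficient is $\sigma(r)=\sqrt{2\beta(r)/r}$, with $\sigma(0)=\sqrt{2\beta'(0)}$. The corresponding
nonlinear Fokker--Planck equation is
\begin{equation}\label{FPE}\tag{FPE}
 \partial_tu+\divv(Eb(u)u)=\Delta\beta(u),\qquad u|_{t=0}=\nu .
\end{equation}
A \emph{probability solution} is a family of probability densities $(u_t)_{0<t\le T}$ that is narrowly
continuous, tends narrowly to $\nu$ as $t\to0$, satisfies $\beta(u)\in L^1((0,T)\times\rd)$, and solves
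\eqref{FPE} in the sense of distributions. The model case $\beta(r)=r^m$, $m>1$, $E=0$ is the porous
medium equation.

Barbu and R\"ockner \cite{BR20,BR21} obtained weak solutions of \eqref{MVSDE} by solving \eqref{FPE}
first and then applying the superposition principle. Grube \cite{Gru24} showed that these solutions are
strong in two degenerate situations: for bounded initial densities with a moment condition when
$d\ne2$, and for the Barenblatt solution of the porous medium equation when $d=1$. We extend both
results. Our conditions on the coefficients are the following.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\beta\in C^1([0,\infty))$ is strictly increasing, $\beta(0)=0$ and
$\log\beta\in L^1(0,1)$. The function $b$ is bounded, continuous and nonnegative.
\item\label{A2} $E\in L^\infty(\rd;\rd)$, and $\divv E\ge-\Lambda_0$ in the sense of distributions for
some $\Lambda_0\ge0$. For each $R>0$ there is $0\le\iota_R\in L^1(B_R)$ such that
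\begin{equation}\label{eq:E}
 \langle E(x)-E(y),x-y\rangle\le(\iota_R(x)+\iota_R(y))|x-y|^2\quad\text{for a.e. }(x,y)\in B_R\times B_R .
\end{equation}
\item\label{A3} For each $K>0$ there is $C_K$ such that, for $0<s<r\le K$,
\[
 \sqrt r\,|\sigma(r)-\sigma(s)|+(r\wedge\sqrt r)\,|b(r)-b(s)|\le C_K\big(\sqrt{\beta(r)}-\sqrt{\beta(s)}\big).
\]
\end{enumerate}
Unbounded initial densities require one condition at infinity.
\begin{enumerate}[label=(A\arabic*),resume]
\item\label{A4} $C_K$ can be chosen independent of $K$, and there are $n,C\ge1$ with
$C^{-1}r^{n-1}\le\beta'(r)\le Cr^{n-1}$ for $r\ge1$. We then put $\alpha_n=d/(d(n-1)+2)$.
\end{enumerate}

\begin{remark}\label{rem:hyp}
(i) Conditions \ref{A1}--\ref{A3} follow from the hypotheses (H1), (H2) of \cite{Gru24}, even without
their parts (H2)(b)(iii) and (iv). Only \ref{A3} needs an argument. Those hypotheses give, for
$0<s<r\le K$,
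\[
 \beta'(r)\ge C^{-1}r^{m-1},\qquad \beta(r)\le Cr^m,\qquad
 |b(r)-b(s)|\le C\int_s^r\tau^{-\zeta}\dd\sqrt{\beta(\tau)},
\]
where $m>1$, $0\le\zeta\le1$ and $\zeta<m/2$. Hence
$\mathsf D:=\sqrt{\beta(r)}-\sqrt{\beta(s)}\ge C^{-1}r^{m/2-1}(r-s)$. It follows that
\[
 \sqrt{r/2}\,|\sigma(r)-\sigma(s)|\le \mathsf D+\sqrt{\beta(s)/s}\,(\sqrt r-\sqrt s)\le C\mathsf D .
\]
Integration by parts gives
$r|b(r)-b(s)|\le Cr^{1-\zeta}\mathsf D+Cr\int_s^r\tau^{m/2-\zeta-1}\dd\tau\le C\mathsf D$.

(ii) Let $\beta(r)=r^m$ with $m\ge1$. Then \ref{A3} and \ref{A4} hold for every bounded $b\in C^1$ with
$|b'(r)|\le Cr^{(m-4)/2}$ for $r\le1$ and $|b'(r)|\le Cr^{(m-3)/2}$ for $r\ge1$. For $\sigma$ this is
the inequality
\begin{equation}\label{eq:power}
 \sqrt r\,\big(r^{(m-1)/2}-s^{(m-1)/2}\big)\le r^{m/2}-s^{m/2},\qquad 0\le s\le r .
\end{equation}
For $b$, distinguish the cases $s\ge r/2$ and $s<r/2$.
\end{remark}

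We call a probability solution \emph{admissible} if it is bounded, or if \ref{A4} holds and
\begin{equation}\label{eq:adm}
 \|u_t\|_\infty\le Ct^{-\alpha_n}\quad(0<t\le T),\qquad
 \lim_{K\to\infty}\ \sup_{0<t\le T}\int(u_t-K)_+\dd x=0 .
\end{equation}
The solution concepts in the next two theorems are recalled at the end of this introduction.

\begin{theorem}[main result 1]\label{thm:1}
Let $d\ge1$ and assume \ref{A1}--\ref{A3}. Let $\nu$ be a probability density. If $\nu$ is unbounded,
assume also \ref{A4}. Then \eqref{FPE} has an admissible solution. For every admissible solution $u$,
\eqref{MVSDE} has a unique $\Pu$-strong solution.
\end{theorem}

The solutions considered in the first main result of \cite{Gru24} are bounded, so Theorem \ref{thm:1}
contains that result. Our second theorem allows singular initial laws.

\begin{theorem}[main result 2]\label{thm:2}
Let $d\ge1$, $m>1$, $\beta(r)=r^m$ and $E=0$. Let $\nu$ be a Borel probability measure on $\rd$, and let
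$u$ be the solution of the porous medium equation with initial datum $\nu$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $(d-2)m<d$;
\item $\nu$ is the sum of an absolutely continuous and a purely atomic measure.
\end{enumerate}
Then \eqref{MVSDE} has a unique $\Pu$-strong solution.
\end{theorem}

Case (i) covers every initial law for all $m>1$ if $d\le2$, and for $1<m<3$ if $d=3$. Case (ii) covers
the Barenblatt solution for all $d$ and $m$. Prescribing the marginals is only a mild restriction here.
By Pierre's uniqueness theorem \cite{Pie82}, a weak solution has the marginals $u$ as soon as its
marginal densities are bounded on $[s,T]\times\rd$ for each $s>0$ and lie in $L^m((0,T)\times\rd)$.

One would like to drop (i) and (ii) altogether. We have neither a proof nor a counterexample in the
remaining case, where $d\ge3$, $m\ge d/(d-2)$ and $\nu$ has a singular continuous part. Even then,
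Theorem \ref{thm:PU2} shows that two solutions can separate only if they start from that part.

For $d=1$, strong solutions for the porous medium equation go back to \cite{BCRV96}; see also
\cite{Gru23}. For $d\ge2$, Barbu, Grube, Rehmeier and R\"ockner \cite{BGRR25} proved, for the more
general Leibenson equation, that the process with Barenblatt marginals is a functional of $W$ and of its
position at any time $\delta>0$. Abedi, Bechtold and Rehmeier \cite{ABR26} proved weak uniqueness from
the point source. Strong solutions for nondegenerate equations with bounded initial densities are
constructed in \cite{Gru23,BLR26}. We know of no earlier proof that \eqref{MVSDE} has a strong solution
for the porous medium equation with a singular initial law in dimension $d\ge2$.

As in \cite{Gru24}, both theorems are reduced to pathwise uniqueness. For Theorem \ref{thm:1} we keep
the strategy of that paper. It combines the logarithmic functional of \cite{CDL08,RZ10} with an entropy
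estimate in the spirit of \cite{FG23}. We localise the entropy estimate and derive it directly from the
equation. We also observe that the dissipation on $[s,T]$ need not stay bounded: it suffices that it is
$o(\log(1/s))$.

For singular data the dissipation can be of exact order $\log(1/s)$. Luo and Zhao \cite{LZ26} showed,
for additive noise, that a scale-critical singularity at the initial time can destroy strong solvability
through a positive Lyapunov exponent in self-similar variables. So the constants now matter. For
$d\le2$ we use that the logarithm of the distance between two solutions is a local supermartingale.
For $d\ge3$ and $m<d/(d-2)$ we show that, by the Aronson--B\'enilan estimate, the stochastic flow
contracts the conformal metric $|\mathrm dx|^2/(tu_t^{m-1})$ in the mean. Near an atom the rescaled
equation is a perturbation of an SDE on the unit ball studied by Swart \cite{Swa02}. We use his lift to
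the sphere and show that the resulting contraction survives the perturbation.

Section \ref{sec:YW} recalls the restricted Yamada--Watanabe theorem. Sections \ref{sec:1} and
\ref{sec:2} prove Theorems \ref{thm:1} and \ref{thm:2}. The Lipschitz-type estimates that we use are
stated in Appendix \ref{app}.

\section*{Notation}
We write $B_R$ for the open ball of radius $R$ about $0$, $\|\cdot\|_q$ for the norm of $L^q(\rd)$, and
$\M$ for the Hardy--Littlewood maximal operator. Integrals without a domain are over $\rd$. A subscript
$t$ indicates the time, never a derivative. The constant $C$ may change from line to line. Filtrations
are complete and right-continuous. We fix a jointly Borel version of $u$; the choice is immaterial,
since the laws of $X_t$, $t>0$, are absolutely continuous.

\section*{$\Pu$-solutions to \eqref{MVSDE}}
We use the terminology of \cite{Gru23,Gru24}. Let $u$ be a probability solution with initial datum
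$\nu$. A \emph{$\Pu$-weak solution} is a weak solution $(X,W)$ of \eqref{MVSDE} whose marginals are
$\nu$ and $u_t\dd x$. \emph{$\Pu$-pathwise uniqueness} means that two such solutions coincide whenever
they share the stochastic basis, the Brownian motion and the initial value.

There is a \emph{unique $\Pu$-strong solution} if some map $F$ has the following three properties.
It is measurable and nonanticipating, after completion with respect to the product of $\nu$ and Wiener
measure. The pair $(F(X_0,W),W)$ is a $\Pu$-weak solution for every Brownian motion $W$ and every
$\FF_0$-measurable $X_0$ with law $\nu$, on any stochastic basis. Every $\Pu$-weak solution satisfies
$X=F(X_0,W)$ almost surely.

\section{The restricted Yamada--Watanabe theorem}\label{sec:YW}

\begin{theorem}[{\cite[Theorem 3.3]{Gru23}, \cite[Theorem 2.1]{Gru24}}]\label{thm:YW}
Let $u$ be a probability solution with initial datum $\nu$. If a $\Pu$-weak solution exists and
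$\Pu$-pathwise uniqueness holds, then \eqref{MVSDE} has a unique $\Pu$-strong solution.
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Proposition \ref{prop:ex} provides an admissible solution. Theorems \ref{thm:weak} and \ref{thm:PU1}
verify the hypotheses of Theorem \ref{thm:YW}.
\end{proof}

Throughout this section \ref{A1}--\ref{A3} are in force. Put $\kappa=1$ if $u$ is bounded, and
$\kappa=1-(n-1)\alpha_n\in(0,1]$ otherwise. In either case, the bound on $\|u_t\|_\infty$ gives
\begin{equation}\label{eq:beta}
 \int\beta(u_t)\dd x\le Ct^{\kappa-1}.
\end{equation}

\subsection{Existence and regularity of solutions to \eqref{FPE}}

For bounded $\nu$ and $d\neq2$, under slightly stronger assumptions, existence is proved in
\cite{BR21}. The general case follows by classical arguments, which we include.

\begin{proposition}\label{prop:ex}
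Under the assumptions of Theorem \ref{thm:1}, an admissible solution exists.
\end{proposition}

\begin{proof}
Let $E_j$ and $b_j$ be mollifications of $E$ and $b$. Define $\beta_j$ by $\beta_j(0)=0$ and by taking
for $\beta_j'$ a mollification of $\beta'$ plus $1/j$. If \ref{A4} holds, its bounds on $\beta'$ hold
for $\beta_j'$, uniformly in $j$. Let $\nu_j\in C_c^\infty$ be probability densities converging to $\nu$
in $L^1$, uniformly bounded if $\nu$ is bounded. The regularised equation has a smooth, nonnegative,
rapidly decreasing solution $u^j$ of mass one \cite[Chapter V]{LSU68}.

Put $\Lambda=\Lambda_0\|b\|_\infty$ and $v=e^{-\Lambda t}u^j$. For convex $\Psi\in C^{1,1}$ with
$\Psi(0)=\Psi'(0)=0$ we have
\begin{equation}\label{eq:convex}
 \frac{\mathrm d}{\mathrm dt}\int\Psi(v)+\int\Psi''(v)\beta_j'(u^j)|\nabla v|^2\le0 .
\end{equation}
Indeed, the drift contributes
$-\int\divv E_j\int_0^v\Psi''(r)b_j(e^{\Lambda t}r)r\dd r\dd x\le\Lambda\int v\Psi'(v)$, and the factor
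$e^{-\Lambda t}$ contributes $-\Lambda\int v\Psi'(v)$. Hence $a(k,t)=\int(v_t-k)_+$ is nonincreasing in
$t$. This bounds $u^j$ uniformly if $\nu$ is bounded. It also gives the second condition in
\eqref{eq:adm}, uniformly in $j$.

Now assume \ref{A4} and let $k'>k\ge1$. By \eqref{eq:convex} with $\Psi(r)=(r-k)_+^2$ and by Nash's
inequality,
\[
 (k'-k)\,a(k',t+h)\le\|(v_{t+h}-k)_+\|_2^2\le C(k^{n-1}h)^{-d/2}a(k,t)^2 .
\]
The numbers $a_i=a(k(2-2^{-i}),t(1-2^{-i}))$ therefore satisfy $a_0\le1$ and
\[
 a_{i+1}\le C2^{i(1+d/2)}k^{-1}(k^{n-1}t)^{-d/2}a_i^2 .
\]
So $a_i\to0$ if $k=C't^{-\alpha_n}$ with $C'$ large. This gives $\|u^j_t\|_\infty\le Ct^{-\alpha_n}$.

In both cases \eqref{eq:beta} holds for $\beta_j(u^j)$, uniformly in $j$. Testing the equation with
functions in $C_b^2$ shows that the curves $t\mapsto u^j_t\dd x$ are uniformly tight and narrowly
equicontinuous on $[0,T]$. Let $u$ be a limit along a subsequence. It inherits the bounds just proved.

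By \eqref{eq:convex} with $\Psi(r)=r^2$, the functions $\beta_j(u^j)$ are bounded in $L^2(s,T;H^1)$ for
each $s>0$. Hence $\partial_tu^j$ is bounded in $L^2(s,T;H^{-1})$. By the Aubin--Lions lemma,
$\phi u^j\to\phi u$ in $L^2(s,T;H^{-1})$ for $\phi\in C_c^\infty$. Consequently
$\int_s^T\!\int\phi\,(\beta(u^j)-\beta(u))(u^j-u)\to0$. As $\beta$ is strictly increasing, $u^j\to u$
locally in measure. Thus $u$ solves \eqref{FPE}.
\end{proof}

In the following local entropy estimate, the initial datum may be any probability measure.

\begin{lemma}\label{lem:entropy}
Let $u$ be a probability solution. Assume that $u$ is bounded, or that \ref{A4} holds and
$\|u_t\|_\infty\le Ct^{-\alpha_n}$. There is $C_0$ with the following property. For each
$\phi\in C_c^\infty(\rd)$ there is $C_\phi$ such that, for a.e.\ $s\in(0,T)$,
\begin{equation}\label{eq:entropy}
 \int_s^T\big\|\nabla\big(\phi\sqrt{\beta(u_t)}\big)\big\|_2^2\dd t\le C_0\int\phi^2u_s\log^+u_s\dd x+C_\phi .
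\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $\partial_tu\in L^2(s,T;H^{-1})$ and $\beta(u)\in L^2(s,T;H^1)$ for $s>0$.}
We use the $H^{-1}$ gradient structure of \cite{Bre71}, with
$\|f\|_{-1}^2=\langle(1-\Delta)^{-1}f,f\rangle$. On $[s,T]$, both $u$ and $\beta(u)$ are bounded in
$L^2$, and
\[
 \partial_tu+(1-\Delta)\beta(u)=\beta(u)-\divv(Eb(u)u)\in L^\infty(s,T;H^{-1}).
\]
The function $J(t)=\int\!\int_0^{u_t(x)}\beta(r)\dd r\dd x$ is bounded on $[s,T]$. By convexity,
\[
 \frac12\frac{\mathrm d}{\mathrm dr}\|u_{t+r}-u_t\|_{-1}^2\le J(t)-J(t+r)+C\|u_{t+r}-u_t\|_{-1}.
\]
For $0<h\le h_0$ put $y(h)^2=\int_s^{T-h_0}\|u_{t+h}-u_t\|_{-1}^2\dd t$. Integrate over $r\in(0,h)$ and
$t\in(s,T-h_0)$, and note that $\int_s^{T-h_0}(J(t)-J(t+r))\dd t\le Cr$. We obtain
$y(h)^2\le Ch^2+C\int_0^hy(r)\dd r$. Hence $y(h)\le Ch$, with $C$ independent of $h_0$. This proves the
claim about $\partial_tu$. The equation then gives the claim about $\beta(u)$.

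\emph{Step 2: the entropy identity.} For $\delta\in(0,1)$ put $l_\delta(r)=\log(\beta(r)+\delta)$ and
\[
 \Psi_\delta(r)=\int_0^rl_\delta(\tau)\dd\tau,\qquad
 N_\delta(r)=\int_0^{\beta(r)}\log(z+\delta)\dd z,\qquad
 H_\delta(r)=\int_0^rb(\tau)\tau\dd l_\delta(\tau).
\]
The functions $l_\delta$, $N_\delta$ and $H_\delta$ are $C^1$ functions of $\beta(r)$. By Step 1 we may
test the equation with $\phi^2l_\delta(u)$. The chain rule of \cite[Lemma 1.5]{AL83} applies: it follows
by integrating
\[
 l_\delta(u_t)(u_{t+h}-u_t)\le\Psi_\delta(u_{t+h})-\Psi_\delta(u_t)\le l_\delta(u_{t+h})(u_{t+h}-u_t)
\]
against $\phi^2/h$. For a.e.\ $s<t$ it yields
\begin{multline*}
 \Big[\int\phi^2\Psi_\delta(u)\Big]_s^t+4\int_s^t\!\!\int\phi^2\big|\nabla\sqrt{\beta(u)+\delta}\big|^2\\
 =\int_s^t\!\!\int\Big(N_\delta(u)\Delta(\phi^2)
 +\big(b(u)u\,l_\delta(u)-H_\delta(u)\big)\langle E,\nabla(\phi^2)\rangle
 +\big\langle E,\nabla(\phi^2H_\delta(u))\big\rangle\Big).
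\end{multline*}
Since $H_\delta\ge0$, the last term contributes at most $\Lambda_0\int_s^t\!\int\phi^2H_\delta(u)$.

\emph{Step 3: bounds uniform in $\delta$.} By \ref{A1},
$r\log^-\beta(r)\le\int_0^r\log^-\beta\le C(1+r)$. Moreover,
$H_\delta(r)\le\|b\|_\infty\int_0^r\log(\beta(r)/\beta(\tau))\dd\tau$. Therefore
\[
 |N_\delta(r)|+r|l_\delta(r)|+H_\delta(r)\le C(1+r+\beta(r))\log(2+\beta(r)).
\]
At $r=u_t(x)$, the integral of the right-hand side over the support of $\phi$ is at most
$C_\phi t^{\kappa-1}\log(2+1/t)$, by \eqref{eq:beta}. This is integrable on $(0,T)$. On the range of $u$
we also have $-C(1+r)\le\Psi_\delta(r)\le Cr(1+\log^+r)$. Let $\delta\to0$ and $t\to T$. Finally,
$\int_0^T\!\int|\nabla\phi|^2\beta(u)\le C_\phi$. This gives \eqref{eq:entropy}.
\end{proof}

\subsection{Ingredient 1: Weak existence}

\begin{theorem}\label{thm:weak}
For every probability solution $u$ there is a $\Pu$-weak solution of \eqref{MVSDE}.
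\end{theorem}

\begin{proof}
The curve $u$ solves the linear Fokker--Planck equation with diffusivity $\beta(u)/u$ and drift
$Eb(u)$. Both coefficients are integrable with respect to $u_t\dd x\dd t$. So the superposition
principle \cite[Theorem 2.5]{Tre16} applies, exactly as in \cite[Section 2]{BR20}.
\end{proof}

\subsection{Ingredient 2: Pathwise uniqueness}

The function $\iota_R$ in \ref{A2} is merely integrable. For unbounded $u$ we therefore need an
occupation estimate.

\begin{lemma}\label{lem:occ}
Let $u$ be admissible, let $X$ be a $\Pu$-weak solution, and let $0\le f\in L^1(\rd)$. Then
$\int_0^Tf(X_t)\dd t<\infty$ almost surely.
\end{lemma}

\begin{proof}
This is clear if $u$ is bounded, so assume \ref{A4}. Fix $K>0$, and let $\rho_t\le u_t$ be the density of
$\PP(X_t\in\cdot\,,\ \nu(X_0)\le K)$. Then $\rho_0\le K$. Put
\[
 w=\int_0^T\frac{\beta(u_t)}{u_t}\rho_t\dd t\in L^1(\rd),\qquad V=\int_0^TEb(u_t)\rho_t\dd t .
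\]
It\^o's formula gives $\Delta w=\rho_T-\rho_0+\divv V$. Since $\beta(r)/r$ is bounded below for $r\ge1$,
\[
 \int_0^T\rho_t\dd t\le T+Cw,\qquad |V|\le C(1+w).
\]
Let $G$ be the fundamental solution of $-\Delta$, let $\chi\ge0$ be a radial mollifier at scale $\eps$,
and put $\Gamma=G-G*\chi$. Then $\Gamma\ge0$ has compact support, $-\Delta\Gamma=\delta_0-\chi$, and
$\|\nabla\Gamma\|_1=C\eps$. Thus
\[
 w=\chi*w+\Gamma*(\rho_0-\rho_T)-\nabla\Gamma*V\le C_{\eps,K}+C|\nabla\Gamma|*w .
\]
Choose $\eps$ with $C\|\nabla\Gamma\|_1\le1/2$ and iterate. As $w\in L^1$, we get $w\le2C_{\eps,K}$.
So $\int_0^Tf(X_t)\dd t$ is integrable on $\{\nu(X_0)\le K\}$. Let $K\to\infty$.
\end{proof}

\begin{theorem}\label{thm:PU1}
Under the assumptions of Theorem \ref{thm:1}, $\Pu$-pathwise uniqueness holds for every admissible $u$.
\end{theorem}

\begin{proof}
Let $X,Y$ be two $\Pu$-weak solutions with the same Brownian motion and initial value, and put $Z=X-Y$.
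Fix $R,L>0$ and extend $\iota_R$ by zero. Let $\tau$ be the first time at which $|X|\vee|Y|\ge R$ or
$\int_0^t(\iota_R(X_r)+\iota_R(Y_r))\dd r\ge L$, capped at $T$. Choose $\phi\in C_c^\infty$ with
$0\le\phi\le1$ and $\phi=1$ on $B_R$. Put $\MM_t=\M|\nabla(\phi\sqrt{\beta(u_t)})|$.

For a.e.\ $t$, the points $X_t$ and $Y_t$ almost surely avoid the null sets of Lemma \ref{lem:lip} and
the set $\{u_t=0\}$. By \ref{A3}, on $\{t<\tau\}$,
\begin{align*}
 |\sigma(u_t(X_t))-\sigma(u_t(Y_t))|^2&\le C|Z_t|^2\sum_{x\in\{X_t,Y_t\}}\frac{\MM_t(x)^2}{u_t(x)},\\
 |b(u_t(X_t))-b(u_t(Y_t))|&\le C|Z_t|\sum_{x\in\{X_t,Y_t\}}\frac{\MM_t(x)}{u_t(x)\wedge\sqrt{u_t(x)}} .
\end{align*}
Since $b\ge0$, \eqref{eq:E} gives
\begin{multline*}
 \big\langle Z_t,E(X_t)b(u_t(X_t))-E(Y_t)b(u_t(Y_t))\big\rangle\\
 \le\|b\|_\infty(\iota_R(X_t)+\iota_R(Y_t))|Z_t|^2+\|E\|_\infty|Z_t|\,|b(u_t(X_t))-b(u_t(Y_t))| .
\end{multline*}
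By \eqref{eq:beta}, $\EE\sup_{r\le s}|Z_r|^2\le Cs^\kappa$. Apply It\^o's formula to
$\log(1+s^{-\kappa}|Z|^2)$ between $s\wedge\tau$ and $t\wedge\tau$. The Laplacian of this function is at
most $2d/(s^\kappa+|z|^2)$. Using Lemmas \ref{lem:lip} and \ref{lem:entropy}, we obtain for a.e.\ $s<t$
\begin{align*}
 \EE\log(1+s^{-\kappa}|Z_{t\wedge\tau}|^2)
 &\le C(1+L)+C\int_s^T\!\!\int_{B_R}\big(\MM_r^2+(1+\sqrt{u_r})\MM_r\big)\dd x\dd r\\
 &\le C_{R,L}\Big(1+\int u_s\log^+u_s\Big).
\end{align*}
For $K\ge1$ we have
\begin{equation}\label{eq:ulogu}
 u_s\log^+u_s\le u_s\log(2K)+2(u_s-K)_+\log^+\|u_s\|_\infty .
\end{equation}
By admissibility, $\int u_s\log^+u_s=o(\log(1/s))$ as $s\to0$. Divide the preceding estimate by
$\log(1/s)$ and let $s\to0$. Fatou's lemma gives $\kappa\,\PP(Z_{t\wedge\tau}\ne0)=0$. Now let
$L\to\infty$, using Lemma \ref{lem:occ}, and then $R\to\infty$. By continuity of paths, $X=Y$ almost
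surely.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

In this section $\beta(r)=r^m$ with $m>1$, and $E=0$, $b=0$. We put
\[
 \gamma=\frac1{d(m-1)+2},\qquad\alpha=d\gamma,\qquad p_t=u_t^{m-1},\qquad\sigma_t=\sqrt{2p_t}.
\]
Note that $(m-1)\alpha=1-2\gamma$. The SDE reads $\mathrm dX_t=\sigma_t(X_t)\dd W_t$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Combine the weak solution of Section \ref{sec:weak2} with Theorems \ref{thm:PU2} and \ref{thm:YW}.
\end{proof}

\subsection{The porous medium equation with measure data}

We use the following classical facts; see \cite{AB79}, \cite{Pie82} and
\cite[Chapters 9 and 13]{Vaz07}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Each finite measure $\nu\ge0$ is the initial datum, in the narrow sense, of a unique
continuous solution $u\ge0$ on $(0,\infty)\times\rd$. Mass is conserved and
$\|u_t\|_\infty\le Ct^{-\alpha}$. The map $\nu\mapsto u$ preserves order. If $\nu\in L^1$, then
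$u_t\to\nu$ in $L^1$ as $t\to0$.
\item\label{P2} On $\{u>0\}$ the solution is smooth and satisfies
\begin{equation}\label{eq:AB}
 \partial_tp=mp\Delta p+\frac m{m-1}|\nabla p|^2,\qquad \Delta p\ge-\frac{(m-1)\alpha}{mt}.
\end{equation}
The inequality is the Aronson--B\'enilan estimate.
\item\label{P3} For $s,\eps>0$ let $u^{s,\eps}$ be the bounded solution that starts at time $s$ from
$u_s+\eps$. Then $u^{s,\eps}\ge u\vee\eps$, and $u^{s,\eps}\to u$ locally uniformly as $\eps\to0$. For
$t>s$ this solution is smooth and satisfies \eqref{eq:AB} with $t-s$ in place of $t$. Its derivatives
are bounded on $[s',\infty)\times\rd$ for each $s'>s$.
\end{enumerate}
From now on $\nu$ is a probability measure. By \ref{P1},
\begin{equation}\label{eq:um}
 \int u_t^m\dd x\le Ct^{2\gamma-1}.
\end{equation}
Part (ii) of the next lemma is the Harnack inequality of \cite{AuB94}.

\begin{lemma}\label{lem:pme}
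\begin{enumerate}[label=(\roman*)]
\item For $\phi\in C_c^\infty(\rd)$ and $t>0$,
\[
 \|\nabla(\phi u_t^{m/2})\|_2^2\le\frac{m\alpha}{4t}\int\phi^2u_t
 +C\big\||\nabla\phi|^2+|\Delta(\phi^2)|\big\|_\infty t^{2\gamma-1},\qquad
 \|\nabla u_t^{m/2}\|_2^2\le\frac{m\alpha}{4t}.
\]
\item The function $q_t=t^{1-2\gamma}p_t$ satisfies
$q_s(x)\le q_t(y)+\dfrac{|x-y|^2}{4(t^{2\gamma}-s^{2\gamma})}$ for $0<s<t$ and $x,y\in\rd$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute for the smooth positive solutions of \ref{P3}, and then let $\eps$ and the starting time tend
to $0$. Integration by parts gives
\begin{equation}\label{eq:fisher}
 \|\nabla(\phi u^{m/2})\|_2^2=-\frac{m^2}{4(m-1)}\int\phi^2u\Delta p
 +\int\Big(|\nabla\phi|^2+\frac{m-2}4\Delta(\phi^2)\Big)u^m .
\end{equation}
With \eqref{eq:AB} and \eqref{eq:um} this proves the first bound in (i). The second follows by letting
$\phi\to1$.

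In the time variable $\vartheta=t^{2\gamma}$, \eqref{eq:AB} gives
$\partial_\vartheta q\ge\frac m{2\gamma(m-1)}|\nabla q|^2\ge|\nabla q|^2$. Hence
$\frac{\mathrm d}{\mathrm d\vartheta}q(\vartheta,x(\vartheta))\ge-|\dot x|^2/4$ along any line. This
proves (ii).
\end{proof}

\subsection{Ingredient 1: Weak existence}\label{sec:weak2}
By \ref{P1} and \eqref{eq:um}, $u$ is a probability solution. Theorem \ref{thm:weak} therefore gives a
$\Pu$-weak solution. By \eqref{eq:um}, every such solution satisfies
\begin{equation}\label{eq:disp}
 \EE|X_t-X_0|^2\le Ct^{2\gamma}.
\end{equation}

\subsection{Ingredient 2: Pathwise uniqueness}

For the rest of the section, $X$ and $Y$ are $\Pu$-weak solutions with the same Brownian motion and the
same initial value. We write $\nu_{\rm ac}$, $\nu_{\rm sing}$ and $\nu_{\rm sc}$ for the absolutely
continuous, singular and singular continuous parts of $\nu$.

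\begin{theorem}\label{thm:PU2}
If $(d-2)m<d$, then $X=Y$ almost surely. For arbitrary $d\ge1$ and $m>1$, we have
$\PP(X\ne Y,\ X_0\in A)=0$ for every Borel set $A$ with $\nu_{\rm sc}(A)=0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:key} settles $d\le2$. For $d\ge3$, the first assertion is Proposition
\ref{prop:conformal}. The second follows from Propositions \ref{prop:ac} and \ref{prop:atom}, since
$\nu$ has at most countably many atoms.
\end{proof}

\subsubsection{A necessary condition for nonuniqueness, and the case $d\le2$}

Put $Z=X-Y$ and $g_t=(\sigma_t(X_t)-\sigma_t(Y_t))/|Z_t|$, with $g_t=0$ if $Z_t=0$. Let $f=u_t^{m/2}$,
or let $f=\phi u_t^{m/2}$ with $\phi\in C_c^\infty$. By \eqref{eq:power} and Lemma \ref{lem:lip},
\begin{equation}\label{eq:g}
 g_t^2\le C\sum_{x\in\{X_t,Y_t\}}\frac{(\M|\nabla f|)^2(x)}{u_t(x)}
\end{equation}
almost surely; in the second case this holds on $\{\phi(X_t)=\phi(Y_t)=1\}$. Lemma \ref{lem:pme}(i)
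now gives
\begin{equation}\label{eq:Eg}
 \EE g_t^2\le C/t .
\end{equation}
Define a one-dimensional Brownian motion $w$ by $\mathrm dw=\langle Z/|Z|,\mathrm dW\rangle$, using a
fixed unit vector when $Z=0$. Then $\mathrm d|Z|^2=|Z|^2(d\,g^2\dd t+2g\dd w)$. This equation is linear,
and $\int_s^Tg^2\dd t<\infty$ for $s>0$. Therefore
\begin{equation}\label{eq:exp}
 |Z_t|=|Z_s|\exp\Big(\frac{d-2}2\int_s^tg_r^2\dd r+\int_s^tg_r\dd w_r\Big),\qquad0<s\le t\le T .
\end{equation}
So the event $N=\{X\ne Y\}$ equals $\{Z_s\ne0\}$ almost surely, for every $s>0$. By right-continuity of
the filtration, $N\in\FF_0$.

If $A$ is a Borel set with $\pi:=\PP(N,X_0\in A)>0$, we write $\QQ=\PP(\,\cdot\mid N,X_0\in A)$. Under
$\QQ$ the process $W$ is still a Brownian motion, and $X_t,Y_t$ have densities bounded by $u_t/\pi$.

\begin{lemma}\label{lem:key}
Suppose $\pi>0$. Then $d\ge3$, and every stopping time $\varsigma\le T$ with $\QQ(\varsigma>0)=1$
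satisfies
\begin{equation}\label{eq:key}
 \liminf_{s\to0}\ \frac{d-2}{2\log(1/s)}\,\EE_\QQ\int_s^T\one_{\{t<\varsigma\}}g_t^2\dd t\ \ge\ \gamma .
\end{equation}
\end{lemma}

\begin{proof}
On $\{s<\varsigma\}$, whose $\QQ$-probability tends to one, \eqref{eq:exp} gives
\[
 \frac{d-2}2\int_s^\varsigma g_t^2\dd t
 =\gamma\log\frac1s+\log|Z_\varsigma|-\log\frac{|Z_s|}{s^\gamma}-\int_s^\varsigma g_t\dd w_t .
\]
Here $\log|Z_\varsigma|$ is finite. By \eqref{eq:disp}, $|Z_s|/s^\gamma$ is bounded in $L^2(\QQ)$. By
\eqref{eq:Eg}, the stochastic integral has $L^2(\QQ)$-norm $O(\sqrt{\log(1/s)})$. So for each $\eps>0$
the left-hand side exceeds $(\gamma-\eps)\log(1/s)$ with probability tending to one. This is impossible
for $d\le2$ (take $\varsigma=T$), and it implies \eqref{eq:key} for $d\ge3$.
\end{proof}

From now on $d\ge3$.

\subsubsection{The absolutely continuous part}

\begin{proposition}\label{prop:ac}
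If $\nu_{\rm sing}(A)=0$, then $\PP(N,X_0\in A)=0$.
\end{proposition}

\begin{proof}
Suppose $\pi>0$. By inner regularity we may assume that $A$ is compact. Given $\eps>0$, choose
$\phi\in C_c^\infty$ with $0\le\phi\le1$, $\phi=1$ on an open set $O\supset A$, and
$\int\phi^2\dd\nu_{\rm sing}\le\eps$. Let $\varsigma$ be the first time at which $X$ or $Y$ leaves $O$,
capped at $T$. Lemma \ref{lem:entropy} applies with $n=m$. Together with \eqref{eq:g} it gives, for
a.e.\ $s$,
\[
 \EE_\QQ\int_s^T\one_{\{t<\varsigma\}}g_t^2\dd t\le\frac C\pi\Big(\int\phi^2u_s\log^+u_s+C_\phi\Big),
\]
where $C$ does not depend on $\phi$.

Let $\tilde u\le u$ be the solution with initial datum $\nu_{\rm ac}$. As $s\to0$, we have
$\tilde u_s\to\nu_{\rm ac}$ in $L^1$ and $\int\phi^2(u_s-\tilde u_s)\to\int\phi^2\dd\nu_{\rm sing}$.
Insert $(u_s-K)_+\le(u_s-\tilde u_s)+(\tilde u_s-K)_+$ into \eqref{eq:ulogu}. Letting $s\to0$ and then
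$K\to\infty$, we find
\[
 \limsup_{s\to0}\frac1{\log(1/s)}\int\phi^2u_s\log^+u_s\le2\alpha\eps .
\]
For small $\eps$ this contradicts \eqref{eq:key}.
\end{proof}

\subsubsection{Atoms}

\begin{proposition}\label{prop:atom}
For every $x_0\in\rd$ we have $\PP(N,X_0=x_0)=0$.
\end{proposition}

\begin{proof}
Assume that $x_0=0$, $A=\{0\}$ and $\pi>0$. Put $\mu=\nu(\{0\})>0$.

\emph{Step 1: self-similar variables.} The solution $U\le u$ with initial datum $\mu\delta_0$ is the
Barenblatt solution
\[
 U_t(x)^{m-1}=\frac kt(R_t^2-|x|^2)_+,\qquad k=\frac{\gamma(m-1)}{2m},\qquad R_t=R_1t^\gamma .
\]
Put $\tau=k\log t$ and
\[
 \xi_\tau=\frac{X_t}{R_t},\qquad\xi'_\tau=\frac{Y_t}{R_t},\qquad
 \hat u_\tau(z)=R_t^du_t(R_tz),\qquad\theta(z)=\sqrt{(1-|z|^2)_+}\,.
\]
The rescaled Barenblatt solution $\hat U\le\hat u_\tau$ does not depend on $\tau$. It satisfies
$\hat U^{m-1}=c_1\theta^2$ with $c_1=kR_1^{1/\gamma}$. Both $\xi$ and $\xi'$ solve
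\begin{equation}\label{eq:xi}
 \mathrm d\xi=-c\,\xi\dd\tau+\hat\sigma_\tau(\xi)\dd\hat W,\qquad
 \hat\sigma_\tau=\sqrt{2\hat u_\tau^{m-1}/c_1},\qquad c=\frac\gamma k=\frac{2m}{m-1}>2 ,
\end{equation}
where $\hat W$ has the increments of a Brownian motion. The quotient
$\hat g=(\hat\sigma(\xi)-\hat\sigma(\xi'))/|\xi-\xi'|$ satisfies $\hat g_\tau^2\dd\tau=g_t^2\dd t$.

As $\tau\to-\infty$, $\hat u_\tau\to\hat U$ in $L^1_{\rm loc}$. Indeed, for all $\rho,\eps>0$,
\[
 \limsup_{\tau\to-\infty}\int_{B_\rho}(\hat u_\tau-\hat U)
 \le\limsup_{t\to0}\int_{B_\eps}u_t-\mu\le\nu(\overline{B_\eps})-\mu ,
\]
and the right-hand side tends to $0$ with $\eps$. The functions $\hat u_\tau$ are uniformly bounded by
\ref{P1}. They are bounded below by $\hat U$, so the rescaled equation is uniformly parabolic near each
of the balls $K_\delta=\{\theta^2\ge\delta\}$, $0<\delta<1$. Interior parabolic estimates therefore give
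\begin{equation}\label{eq:C1}
 \hat\sigma_\tau\to\sqrt2\,\theta\quad\text{in }C^1(K_\delta)\quad\text{as }\tau\to-\infty .
\end{equation}
By \eqref{eq:disp}, the laws of $\xi_\tau$ under $\QQ$ are tight. Their densities are at most
$\hat u_\tau/\pi$. Hence
\begin{equation}\label{eq:start}
 \limsup_{\tau\to-\infty}\QQ(\xi_\tau\notin K_\delta)\le\frac1\pi\int_{K_\delta^c}\hat U ,
\end{equation}
and the same holds for $\xi'$.

\emph{Step 2: contraction on the sphere.} Suppose for a moment that $\hat\sigma=\sqrt2\,\theta$. This is
the equation of \cite{Swa02}. Write $\theta=\theta(\xi)$ and $\theta'=\theta(\xi')$. Inside the unit ball,
It\^o's formula gives
\[
 \mathrm d\theta=-\sqrt2\,\langle\xi,\mathrm d\hat W\rangle+\Big(\frac{c-1}\theta-(c-1+d)\theta\Big)\mathrm d\tau .
\]
So $\log\theta$ has drift $(c-2)|\xi|^2/\theta^2-d\ge-d$. In $D^2=|\xi-\xi'|^2+(\theta-\theta')^2$ the
martingale terms cancel, and
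\begin{equation}\label{eq:swart}
 \mathrm d(D^2)=-2(c-1)\Big(D^2+\frac{(\theta-\theta')^2}{\theta\theta'}\Big)\mathrm d\tau .
\end{equation}

We return to the true coefficient. By \eqref{eq:C1}, the drift and diffusion coefficients of
$(\xi,\theta(\xi))$ differ from those just used by functions that tend to $0$ in $C^1(K_\delta)$. The set
$K_\delta$ is convex. Thus, while $\xi,\xi'\in K_\delta$, we have
$\mathrm d(D^2)=D^2(a\dd\tau+\langle a',\mathrm d\hat W\rangle)$ with $a\le-2(c-1)+o(1)$ and
$|a'|=o(1)$. Here and below, $o(1)$ is deterministic and refers to $\tau\to-\infty$ with all other
parameters fixed. Likewise, the drift of $\log\theta$ on $K_\delta$ is at least $-d-o(1)$.

Fix $L\ge1$ and $0<\delta<\delta_0<1$. Let $G_\tau$ be the event that $\xi_\tau,\xi'_\tau\in K_{\delta_0}$
and that both processes stay in $K_\delta$ during $[\tau,\tau+L]$. Optional stopping for
$-\log\theta\ge0$ and \eqref{eq:start} give
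\begin{equation}\label{eq:bad}
 \limsup_{\tau\to-\infty}\QQ(G_\tau^c)\le\frac2\pi\int_{K_{\delta_0}^c}\hat U
 +2\,\frac{\log(1/\delta_0)+2(d+1)L}{\log(1/\delta)} .
\end{equation}
We always have $|\xi-\xi'|\le D$, and on $K_{\delta_0}$ we have $D\le\sqrt{2/\delta_0}\,|\xi-\xi'|$. So
on $G_\tau$,
\[
 \log\frac{|\xi_{\tau+L}-\xi'_{\tau+L}|}{|\xi_\tau-\xi'_\tau|}\le\frac12\log\frac2{\delta_0}-(c-1)L+o(1)+|S|,
\]
where $S$ is a stopped stochastic integral with $\EE_\QQ S^2=o(1)$. By \eqref{eq:exp}, the left-hand side
equals $\frac{d-2}2\int_\tau^{\tau+L}\hat g^2-cL$ plus a stochastic integral. By \eqref{eq:Eg}, that
integral has $L^2(\QQ)$-norm at most $C\sqrt L$. Hence
\begin{equation}\label{eq:good}
 \frac{d-2}2\,\EE_\QQ\Big[\one_{G_\tau}\int_\tau^{\tau+L}\hat g^2\Big]
 \le L+\frac12\log\frac2{\delta_0}+C\sqrt L+o(1),
\end{equation}
with $C$ independent of $L$, $\delta$ and $\delta_0$.

\emph{Step 3: events of small probability.} Given $\eps>0$, choose $\phi\in C_c^\infty$ with $\phi=1$ on
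a ball $O$ about $0$ and $\int\phi^2\dd\nu\le\mu+\eps$. Let $\varsigma$ be the first time at which $X$ or
$Y$ leaves $O$, capped at $T$. We claim that
\begin{equation}\label{eq:UI}
 \limsup_{\tau\to-\infty}\ \sup_{\QQ(F)\le\lambda}\EE_\QQ\big[\one_F\one_{\{t<\varsigma\}}\hat g_\tau^2\big]
 \le\omega(\lambda)+C\eps ,
\end{equation}
where $\omega(\lambda)\to0$ as $\lambda\to0$, and neither $\omega$ nor $C$ depends on $\eps$ or $\phi$.

Put $f_\tau=\phi(R_t\,\cdot)\hat u_\tau^{m/2}$. The Barenblatt solution attains equality in
\eqref{eq:AB} on its support. So, integrating by parts as in \eqref{eq:fisher},
$\|\nabla U_t^{m/2}\|_2^2=m\alpha\mu/(4t)$. Lemma \ref{lem:pme}(i) and scaling now give
\[
 \limsup_{\tau\to-\infty}\|\nabla f_\tau\|_2^2\le(1+\eps/\mu)\|\nabla\hat U^{m/2}\|_2^2 .
\]
By Step 1, $f_\tau\to\hat U^{m/2}$ in $L^2_{\rm loc}$, so the gradients converge weakly in $L^2$.
Expanding the square, we obtain
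\begin{equation}\label{eq:strong}
 \limsup_{\tau\to-\infty}\|\nabla(f_\tau-\hat U^{m/2})\|_2^2\le C\eps .
\end{equation}
The function $\hat U^{m/2}$ is a multiple of $(\theta^2)^{m/(2(m-1))}$, and $\theta^2$ is Lipschitz. Hence
\[
 |\hat U^{m/2}(z)-\hat U^{m/2}(z')|\le(H(z)+H(z'))|z-z'|,\qquad H=C\theta^{\frac m{m-1}-2}\one_{B_1}.
\]
Here $H\in L^2$, because $m/(m-1)>1$. Use this bound for $\hat U^{m/2}$, Lemma \ref{lem:lip} for
$f_\tau-\hat U^{m/2}$, and \eqref{eq:power}. On $\{t<\varsigma\}$ we get
\[
 \hat g_\tau^2\le C\sum_{z\in\{\xi_\tau,\xi'_\tau\}}
 \frac{H(z)^2+\big(\M|\nabla(f_\tau-\hat U^{m/2})|\big)^2(z)}{\hat u_\tau(z)} .
\]
By \eqref{eq:strong}, the maximal function contributes at most $C\eps$ to the left-hand side of
\eqref{eq:UI}. For every $\delta'\in(0,1)$, the term with $H$ contributes at most
\[
 \frac C\pi\int_{K_{\delta'}^c}H^2+C\lambda\sup_{K_{\delta'}}\frac{H^2}{\hat U}.
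\]
The infimum over $\delta'$ defines $\omega(\lambda)$. This proves \eqref{eq:UI}.

\emph{Step 4: conclusion.} We choose the parameters in the following order.
\begin{enumerate}[label=(\arabic*)]
\item Choose $\lambda$ and $\eps$ with $\frac{d-2}2(\omega(\lambda)+C\eps)\le\frac12$. This fixes $\phi$
and $\varsigma$.
\item Choose $\delta_0$ so that the first term on the right of \eqref{eq:bad} is less than $\lambda/2$.
\item Choose $L$ so that $\frac12\log(2/\delta_0)+C\sqrt L\le L/4$ in \eqref{eq:good}.
\item Choose $\delta$ so that the second term on the right of \eqref{eq:bad} is less than $\lambda/2$.
\end{enumerate}
Add \eqref{eq:good} to the integral of \eqref{eq:UI} over $[\tau,\tau+L]$, with $F=G_\tau^c$. For all
sufficiently negative $\tau$ we obtain
\[
 \frac{d-2}2\,\EE_\QQ\int_\tau^{\tau+L}\one_{\{t<\varsigma\}}\hat g^2\le2L .
\]
Sum over consecutive intervals of length $L$ and recall that $\tau=k\log t$. It follows that the lower
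limit in \eqref{eq:key} is at most $2k$. Since $2k<ck=\gamma$, this contradicts Lemma \ref{lem:key}.
\end{proof}

\begin{remark}
For $\nu=\delta_0$ we have $\hat\sigma=\sqrt2\,\theta$, and Step 2 alone suffices. The lower bound on the
drift of $\log\theta$ keeps $\xi$ and $\xi'$ in the open unit ball. Since $D\le2$, \eqref{eq:swart} yields
\[
 |X_t-Y_t|\le2R_t\,(s/t)^{\gamma(m+1)/(2m)},\qquad0<s<t .
\]
Letting $s\to0$ gives $X=Y$. The bound holds for any two solutions that are started at time $s$ in
$B_{R_s}$ and driven by the same noise.
\end{remark}

\subsubsection{Arbitrary initial laws for $m<d/(d-2)$}

Recall that $q_t=t^{1-2\gamma}p_t$. For $t,\eta>0$, let $\varrho_{t,\eta}$ be the distance on $\rd$
induced by the length element $|\mathrm dx|/(\sqrt{q_t(x)}\vee\eta)$. The next lemma holds for all $m>1$.

\begin{lemma}\label{lem:dist}
We have $\EE\,\varrho_{t,\eta}(X_0,X_t)\le Ct^\gamma$, with $C$ independent of $t$ and $\eta$.
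\end{lemma}

\begin{proof}
Define $t_j$, $j\ge0$, by $t_j^{2\gamma}=(1-2^{-j})t^{2\gamma}$. Fix $j$ and put
\[
 h=2^{-j-1}t^{2\gamma}=t_{j+1}^{2\gamma}-t_j^{2\gamma}=t^{2\gamma}-t_{j+1}^{2\gamma},\qquad
 \ell(x)=\eta\vee\sup_{y\in\rd}\Big(\sqrt{q_{t_{j+1}}(y)}-\frac{|x-y|}{2\sqrt h}\Big).
\]
The function $\ell$ has Lipschitz constant at most $1/(2\sqrt h)$. By Lemma \ref{lem:pme}(ii),
\[
 \sqrt{q_r}\le\ell\le\sqrt{q_t}\vee\eta\qquad\text{for }0<r\le t_{j+1}.
\]
Let $T_0=t_j$. Let $T_{i+1}$ be the first time after $T_i$ at which
$|X-X_{T_i}|=\sqrt h\,\ell(X_{T_i})$, capped at $t_{j+1}$. On the ball of this radius about $X_{T_i}$ we
have $\frac12\le\ell/\ell(X_{T_i})\le\frac32$. Hence $\varrho_{t,\eta}(X_{T_i},X_{T_{i+1}})\le2\sqrt h$.
Moreover,
\[
 \EE\sum_i\frac{|X_{T_{i+1}}-X_{T_i}|^2}{\ell(X_{T_i})^2}
 =\EE\sum_i\int_{T_i}^{T_{i+1}}\frac{2d\,q_r(X_r)\,r^{2\gamma-1}}{\ell(X_{T_i})^2}\dd r
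 \le\frac{9d}{4\gamma}\,h .
\]
Each step with $T_{i+1}<t_{j+1}$ contributes exactly $h$ to the sum on the left. So the expected number
of steps needed to reach $t_{j+1}$ is at most $1+9d/(4\gamma)$. Therefore
$\EE\,\varrho_{t,\eta}(X_{t_j},X_{t_{j+1}})\le C2^{-j/2}t^\gamma$. Sum over $j$, and note that
$\varrho_{t,\eta}(X_{t_j},X_t)\le|X_{t_j}-X_t|/\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:conformal}
If $d\ge3$ and $(d-2)m<d$, then $X=Y$ almost surely.
\end{proposition}

\begin{proof}
Fix $0<s<t\le T$. The assumption on $m$ is equivalent to each of the inequalities
\begin{equation}\label{eq:threshold}
 \frac{d-2}2<\frac1{m-1},\qquad\lambda:=\frac{(m^2-1)\alpha}{2m}<\frac12 .
\end{equation}

\emph{Step 1: approximation by a smooth flow.} On $\{u>0\}$, \eqref{eq:AB} gives
\begin{equation}\label{eq:logp}
 (\partial_r+p\Delta)\log p=(m+1)\Delta p+\frac2{m-1}|\nabla\sigma|^2\ge-\frac{2\lambda}r .
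\end{equation}
Almost surely $p_s(X_s)>0$. Until $X$ reaches $\{u=0\}$, the process $\log p_r(X_r)+2\lambda\log r$ is a
local submartingale on $[s,t]$, and it is bounded above. It therefore cannot tend to $-\infty$. So the
graph of $X$ over $[s,t]$ is almost surely a compact subset of $\{u>0\}$. The same is true for $Y$.

Let $\bar u=u^{s/2,\eps}$ be as in \ref{P3}, and put $\bar p=\bar u^{m-1}$ and
$\bar\sigma=\sqrt{2\bar p}$. The equation $\mathrm d\Phi_r=\bar\sigma_r(\Phi_r)\dd W_r$ with
$\Phi_s(x)=x$ generates a flow of diffeomorphisms that is independent of $\FF_s$
\cite[Chapter 4]{Kun90}. The coefficient $\sigma$ is locally Lipschitz on $\{u>0\}$, and
$\bar\sigma\to\sigma$ locally uniformly. Stopping in compact subsets of $\{u>0\}$ and applying Gronwall's
lemma, we obtain
\begin{equation}\label{eq:stab}
 \Phi_t(X_s)\to X_t,\qquad\Phi_t(Y_s)\to Y_t\qquad\text{in probability as }\eps\to0 .
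\end{equation}

\emph{Step 2: the conformal length of a tangent vector.} Fix $x\in\rd$ and $e\in\rd\setminus\{0\}$. The
vector $v_r=D\Phi_r(x)e$ solves $\mathrm dv=\langle\nabla\bar\sigma,v\rangle\dd W$, with coefficients
evaluated at $(r,\Phi_r(x))$. Put $\mathbf n=v/|v|$ and $a=\langle\nabla\bar\sigma,\mathbf n\rangle$. By
It\^o's formula and the identity in \eqref{eq:logp},
\begin{align*}
 \mathrm d\log|v|&=\frac{d-2}2a^2\dd r+a\langle\mathbf n,\mathrm dW\rangle,\\
 \mathrm d\log\bar\sigma&=\Big(\frac{m+1}2\Delta\bar p+\frac{|\nabla\bar\sigma|^2}{m-1}\Big)\mathrm dr
 +\langle\nabla\bar\sigma,\mathrm dW\rangle .
\end{align*}
Since $|a\mathbf n-\nabla\bar\sigma|^2=|\nabla\bar\sigma|^2-a^2$, the process $V=|v|/\bar\sigma$ has drift
\[
 V\Big(\frac{d-3}2a^2+\Big(\frac12-\frac1{m-1}\Big)|\nabla\bar\sigma|^2-\frac{m+1}2\Delta\bar p\Big)
 \le\frac{\lambda V}{r-s/2}.
\]
Here we used $d\ge3$, $a^2\le|\nabla\bar\sigma|^2$, the first inequality in \eqref{eq:threshold}, and
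\ref{P3}. Hence $\EE V_t\le(2t/s)^\lambda V_s$.

Let $\bar\varrho_r$ be the distance induced by the length element $|\mathrm dx|/\bar\sigma_r(x)$.
Integrate the last bound along a curve from $x$ to $y$, and take the infimum over curves. This gives
\[
 \EE\,\bar\varrho_t(\Phi_t(x),\Phi_t(y))\le(2t/s)^\lambda\,\bar\varrho_s(x,y).
\]

\emph{Step 3: conclusion.} Since $\bar u\ge u\vee\eps$, we have
$\bar\sigma_s\ge s^{\gamma-1/2}(\sqrt{q_s}\vee\eta)$ for a small $\eta=\eta(s,\eps)>0$. Thus
$\bar\varrho_s\le s^{1/2-\gamma}\varrho_{s,\eta}$. As $X_0=Y_0$, Lemma \ref{lem:dist} gives
$\EE\,\bar\varrho_s(X_s,Y_s)\le Cs^{1/2}$. By independence of $\Phi$ and $\FF_s$,
\[
 \EE\,\bar\varrho_t(\Phi_t(X_s),\Phi_t(Y_s))\le Ct^\lambda s^{1/2-\lambda},
\]
with $C$ independent of $\eps$ and $s$.

Suppose that $x_\eps\to x$ and $y_\eps\to y$ as $\eps\to0$. A curve from $x_\eps$ to $y_\eps$ has
Euclidean length at least $|x_\eps-y_\eps|$ inside the ball of that radius about $x_\eps$. On these
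balls $\bar\sigma_t-\sigma_t\to0$ uniformly. Hence
$\liminf_{\eps\to0}\bar\varrho_t(x_\eps,y_\eps)\ge|x-y|/\|\sigma_t\|_\infty$. By \eqref{eq:stab} and
Fatou's lemma along a subsequence,
\[
 \EE|X_t-Y_t|\le C\|\sigma_t\|_\infty\,t^\lambda s^{1/2-\lambda}.
\]
Since $\lambda<1/2$, the right-hand side tends to $0$ as $s\to0$. As $t$ was arbitrary and the paths are
continuous, $X=Y$ almost surely.
\end{proof}

\appendix
\section{Lipschitz-type estimates}\label{app}

\begin{lemma}\label{lem:lip}
\begin{enumerate}[label=(\roman*)]
\item For $f\in W^{1,1}_{\rm loc}(\rd)$ there is a Lebesgue null set such that, for all $x,y$ outside it,
\[
 |f(x)-f(y)|\le C_d\big(\M|\nabla f|(x)+\M|\nabla f|(y)\big)|x-y| .
\]
Moreover, $\|\M h\|_2\le C_d\|h\|_2$ for all $h\in L^2(\rd)$.
\item Under \ref{A2}, the inequality \eqref{eq:E} holds for all $x,y\in B_R$ outside a Lebesgue null
subset of $\rd$.
\end{enumerate}
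\end{lemma}

\begin{proof}
Part (i) is \cite[Lemmas A.2 and A.3]{CDL08}. For (ii), let $x$ and $y$ be Lebesgue points of both $E$
and $\iota_R$. Average \eqref{eq:E} over $(x+B_\eps)\times(y+B_\eps)$ and let $\eps\to0$.
\end{proof}

\end{document}
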